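# A short proof that sparse graphs split into an independent set and small trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Dross and Ochem proved that a graph $G$ has an independent set whose removal leaves components of order at most $k$ if $\operatorname{mad}(G)<8k/(3k+1)$, or if $k=3$ and $\operatorname{mad}(G)<5/2$. We prove both statements in half a page, starting from the definition of $\operatorname{mad}$. We choose integer vertex heights that maximise one explicit function, and take the greedy independent set from the top down. The proof uses no discharging, flows or orientations, and it quotes no theorem.

## 1. The theorem and earlier proofs

Graphs are finite, simple and nonempty. For a graph $G=(V,E)$ and $X\subseteq V$, let $e(X)$ be the number of edges with both ends in $X$. The *maximum average degree* of $G$ is
$$\operatorname{mad}(G)=\max_{\emptyset\ne X\subseteq V}\frac{2e(X)}{|X|}.$$
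An *$(\mathcal I,\mathcal O_k)$-partition* of $G$ is a partition of $V$ into an independent set and a set inducing a graph whose components have at most $k$ vertices. The main results of Choi, Dross and Ochem [2, Theorems 1 and 3] are as follows.

**Theorem A.** *If $\operatorname{mad}(G)<\frac52$, then $G$ has an $(\mathcal I,\mathcal O_3)$-partition.*

**Theorem B.** *If $k\ge2$ and $\operatorname{mad}(G)<\frac{8k}{3k+1}$, then $G$ has an $(\mathcal I,\mathcal O_k)$-partition.*

We give a new proof of the following common strengthening, which is due to Nadara and Smulewicz [5].

**Theorem 1.** *Let $k\ge1$ be an integer. If $\operatorname{mad}(G)<3-\frac{2}{k+1}$, then $G$ has an independent set $I$ such that every component of $G-I$ is a tree with at most $k$ vertices.*

The case $k=3$ gives Theorem A. Theorem B follows because
$$\Bigl(3-\frac2{k+1}\Bigr)-\frac{8k}{3k+1}=\frac{(k-1)^2}{(k+1)(3k+1)}\ge 0. \tag{1}$$

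### Earlier proofs

We know of four routes to Theorems A and B.

* **Choi, Dross and Ochem [2]** prove the two theorems by separate discharging arguments. Theorem B requires a recursive recolouring procedure and more than twenty lemmas.

* **Cranston and Yancey [3]** have the strongest result. For $k\ge2$, they show that the conclusion of Theorem 1 holds if $\operatorname{mad}(G)\le 3-\frac3{3k-1}$ for even $k$, or $\operatorname{mad}(G)\le3-\frac3{3k-2}$ for odd $k$. These bounds are sharp. The proof uses the potential method on precoloured graphs and treats the two parities separately.

* **Nadara and Smulewicz [5]** have the simplest proof known to us. They find an independent set $I$ with $\operatorname{mad}(G-I)\le\operatorname{mad}(G)-1$. They apply the max-flow min-cut theorem to an auxiliary network and use the flow to orient some edges of $G$. They then reroute the flow until this orientation is acyclic, select $I$ greedily along it, and restrict the flow to $G-I$.

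* **Grzesik, Kopfová, Kucheriya, Li and Prorok [4]** prove more generally that, for $a,b>0$, a graph with $\operatorname{mad}<a+b$ splits into parts with $\operatorname{mad}<a$ and $\operatorname{mad}<b$. They start from the same flow, perturb it, apply Ford's theorem on the Bradley–Terry model, and optimise a weighted cut.

### What is new

The contribution is the proof, which rests on the function $\Phi$ defined below. As in [5], the independent set is chosen greedily in a suitable order. Here a single extremal choice both supplies the order and shows that it works. This removes the network, the analysis of its cuts, the max-flow min-cut theorem, the orientation and the rerouting.

We do not reprove the sharp bounds of [3]. The level-set count in Step 1 is standard; it appears, for example, in Charikar's work on densest subgraphs [1].

## 2. Proof of Theorem 1

Let $m=\operatorname{mad}(G)$. For a *height function* $h\colon V\to\{0,1,2,\dots\}$, put
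$$\Phi(h)=\sum_{(v,u)}\min\{h(v),\,h(u)+1\}\;-\;m\sum_{v}h(v),$$
where the first sum runs over the $2|E|$ ordered pairs of adjacent vertices.

**Step 1: choose the heights.** For $i\ge1$, let $V_i=\{v:h(v)\ge i\}$. A vertex $v$ lies in exactly $h(v)$ of these sets, and an edge $uv$ lies inside exactly $\min\{h(u),h(v)\}$ of them. Deleting the "$+1$" lowers each minimum by at most $1$, so
$$\Phi(h)\le 2|E|+\sum_{i\ge1}\bigl(2e(V_i)-m|V_i|\bigr)\le 2|E|. \tag{2}$$
Since $m$ is rational, the values of $\Phi$ have a common denominator. Hence $\Phi$ attains a maximum. Fix a maximiser $h$.

**Step 2: choose $I$ greedily.** Scan the vertices in order of non-increasing height, and put each vertex into $I$ unless it already has a neighbour in $I$. Then $I$ is independent, and every $v\notin I$ has a neighbour $v^*\in I$ with $h(v^*)\ge h(v)$.

**Step 3: raise a component.** Let $S$ be the vertex set of a component of $G-I$, and increase $h$ by $1$ on $S$. No minimum in $\Phi$ decreases, and the following ones increase by $1$:

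* those of the $2e(S)$ pairs $(v,u)$ with $v,u\in S$, since both arguments increase by $1$;
* those of the $|S|$ further pairs $(v,v^*)$ with $v\in S$, which go from $h(v)$ to $h(v)+1$ because $h(v^*)\ge h(v)$.

The subtracted term increases by $m|S|$. Since $h$ was a maximiser,
$$2e(S)+|S|\le m|S|. \tag{3}$$
As $m<3$, this gives $e(S)<|S|$. So the connected graph $G[S]$ is a tree, and $e(S)=|S|-1$. Now (3) yields
$$3-\frac2{|S|}\le m<3-\frac2{k+1},$$
and therefore $|S|\le k$. ∎

This completes the proof of Theorems 1, A and B.

## 3. Remarks and consequences

**The role of the "$+1$".** Without it, $h\equiv0$ would always be a maximiser, and a pair $(v,v^*)$ of equal heights would gain nothing in Step 3. With it, ties count. Its only cost is the constant $2|E|$ in (2), which does not affect the existence of a maximum.

**Planar graphs.** By Euler's formula, a planar graph of girth at least $g$ has $\operatorname{mad}<2g/(g-2)$. For girth at least $10$, $9$, $8$ and $7$, Theorem 1 therefore gives trees of order at most $3$, $4$, $5$ and $9$, respectively. Trees of order at most $3$ are paths, so this includes Corollaries 2 and 4 of [2]: paths of order at most $3$ for girth $10$, and an $(\mathcal I,\mathcal O_9)$-partition for girth $9$.

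**An algorithm.** The proof gives a procedure that computes neither $\Phi$ nor $\operatorname{mad}(G)$.

> Start with $h\equiv0$. Construct $I$ as in Step 2. If some component of $G-I$ is not a tree of order at most $k$, increase $h$ by $1$ on that component and construct $I$ afresh. Otherwise output $I$.

**Proposition 2.** *If $\varepsilon=3-\frac2{k+1}-\operatorname{mad}(G)$ is positive, then the procedure stops after raising a component at most $2|E|/\varepsilon$ times.*

*Proof.* A raised component $S$ either contains a cycle or is a tree with at least $k+1$ vertices. In both cases $2e(S)+|S|\ge(3-\frac2{k+1})|S|$. The count of increasing minima in Step 3 is valid for every $h$. It shows that raising $S$ increases $\Phi$ by at least
$$2e(S)+|S|-m|S|\ge\varepsilon|S|\ge\varepsilon .$$
Initially $\Phi=0$, and $\Phi\le2|E|$ throughout by (2). ∎

Under the hypothesis of Theorem B, identity (1) gives $\varepsilon>1/21$. The number of greedy passes is then linear in the size of $G$, uniformly in $k$.

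**The general Nadara–Smulewicz theorem.** The same heights prove the existence statement of the main theorem of [5]. Recall that a graph is *$d$-degenerate* if each of its nonempty subgraphs has a vertex of degree at most $d$.

**Proposition 3** (Nadara and Smulewicz [5]). *For every graph $G$ and integer $r\ge1$, there is a set $A\subseteq V$ such that $G[A]$ is $(r-1)$-degenerate and $2e(S)\le(\operatorname{mad}(G)-r)|S|$ for every $S\subseteq V\setminus A$.*

*Proof.* Take $h$ from Step 1, which used no hypothesis on $m$. Scan the vertices in order of non-increasing height, and put each vertex into $A$ unless it already has at least $r$ neighbours in $A$. In any nonempty subgraph of $G[A]$, the vertex scanned last has degree at most $r-1$. So $G[A]$ is $(r-1)$-degenerate.

Every $v\notin A$ has at least $r$ neighbours in $A$ of height at least $h(v)$. As in Step 3, raising a set $S\subseteq V\setminus A$ changes $\Phi$ by at least $2e(S)+r|S|-m|S|$. By the maximality of $h$, this quantity is at most $0$. ∎
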